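\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\mix}{\mathfrak{a}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\cov}{\mathrm{Cov}}

\begin{document}

\title{Optimal convergence rates for Markov chains in random environment}
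\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case rate of convergence in total variation for Markov chains in a stationary random environment under drift and minorization conditions with contraction on average. The rate is an explicit functional of the law of the minorization coefficient. It needs no smallness condition, holds on the whole admissible range of small sets, and is attained by two-state chains. For a constant coefficient it is $\exp(-(c+o(1))\sqrt n)$, and we identify $c$. We also find the optimal rates in strongly mixing environments. Polynomial mixing rates are inherited without loss, whereas exponential mixing yields $\exp(-cn/\log n)$, and this logarithm cannot be removed. The results are applied to the stochastic gradient Langevin algorithm and to linear systems.
\end{abstract}

\section{Introduction}

A Markov chain in a random environment is a process whose transition kernel is chosen, step by step, by an exogenous stationary sequence $Y$. Gerencs\'er and R\'asonyi \cite{GR} adapted the drift and minorization conditions to such processes. Lovas and R\'asonyi \cite{LR} showed that the drift need only be contractive on average. Their main theorem gives convergence in total variation under an additional smallness condition on the minorization coefficient, with a bound that is at best $\exp(-cn^{1/3})$.

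Several improvements followed. Truquet \cite{T} proved convergence, without a rate, under logarithmic moment conditions when all level sets of the Lyapunov function are small. Lovas \cite{L} reached $\exp(-cn^{1/2})$ for a constant minorization coefficient. Lovas and Truquet \cite{LT} allowed a random coefficient but required $Y$ to be strongly mixing. They obtained $\exp(-cn^{1/2})$ under exponential mixing, and $n^{-a}\log^a n$ under mixing at rate $n^{-a}$. For bounded perturbations of uniform contractions, Lovas, R\'asonyi and Truquet \cite{LRT} improved the first of these two bounds to $\exp(-cn/(\log n\log\log n))$. Exponential rates are known under a random Doeblin condition and a much stronger, $\psi$-type mixing hypothesis \cite{H}.

This paper identifies the true worst-case rates. Section \ref{sec:main} treats an arbitrary stationary environment. For every law of the minorization coefficient, we give upper and lower bounds that agree up to a factor arbitrarily close to $1$ in the time variable. Section \ref{sec:ram} gives the optimal orders for mixing environments, and a multi-step version of the results. Sections \ref{sec:sgld} and \ref{sec:lin} revisit two models of \cite{LR}, where the convergence turns out to be exponential. The proofs are in Section \ref{sec:proofs}.

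\bigskip
\noindent{\bf Notations and conventions.} We write $\N=\{0,1,\dots\}$, $\N^+=\N\setminus\{0\}$ and $\R_+=[0,\infty)$. The state space $(\X,\B)$ is standard Borel. For a signed measure $\sigma$ we put $\sigma(f)=\int f\,\dint\sigma$ and $\|\sigma\|=|\sigma|(\X)$, and $\dtv(\mu,\nu)=\|\mu-\nu\|$. Empty sums are $0$ and empty products are $1$. The letters $c,c',C$ denote positive constants that do not depend on $n$ and may change from line to line.

\section{Main results}\label{sec:main}

Let $Y=(Y_t)_{t\in\Z}$ be a strictly stationary process in a measurable space $\Y$, and let $Q$ be a probability kernel from $\Y\times\X$ to $\X$. We study a process with $X_0=x_0\in\X$ and
\[
\P(X_{t+1}\in\cdot\mid Y,X_0,\dots,X_t)=Q(Y_t,X_t,\cdot),\qquad t\in\N .
\]
The law of $X_n$ is denoted by $\mu_n$, and $Q(y)$ stands for the kernel $Q(y,\cdot,\cdot)$.

\begin{assumption}[Drift condition]\label{as:drift}
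There are measurable functions $V:\X\to\R_+$, $\ga:\Y\to(0,\infty)$ and $K:\Y\to[1,\infty)$ with $Q(y)V\le\ga(y)V+K(y)$ for all $y\in\Y$.
\end{assumption}

\begin{assumption}[Minorization condition]\label{as:minor}
There are $\eta>0$, a measurable function $\alpha:\Y\to[0,1)$ and a probability kernel $\kappa$ from $\Y$ to $\X$ such that
\[
Q(y,x,\cdot)\ge(1-\alpha(y))\kappa(y,\cdot)\quad\text{whenever}\quad V(x)\le R(y):=\frac{K(y)}{\eta\ga(y)} .
\]
As this remains true when $\alpha$ is increased, we assume that $\alpha(\cdot)\ge\ua$ for a constant $\ua>0$.
\end{assumption}

\begin{assumption}[Long-time contractivity condition]\label{as:LT}
We have $(1+\eta)\bar\ga<1$, where
\[
\bar\ga:=\limsup_{n\to\infty}\E^{1/n}\Big[K(Y_0)\prod_{k=1}^n\ga(Y_k)\Big].
\]
We put $b_*:=-\log\big((1+\eta)\bar\ga\big)\in(0,\infty]$.
\end{assumption}

\begin{remark}\label{rem:range}
The parameter $\varepsilon$ of \cite{LR} is $2\eta$. That paper requires $2\eta<\bar\ga^{-1/2}-1$, and \cite{L} requires $2\eta<\bar\ga^{-1}-1$. Our range $\eta<\bar\ga^{-1}-1$ is the largest possible. Indeed, let $\ga<1$ be a constant with $(1+\eta)\ga\ge1$, and take $\X=\R_+$, $V(x)=x$ and $K=1$. Then $R\le1/(1-\ga)$. Let the chain move from $x$ to $0$ if $x\le R$, and to $\ga x+1$ otherwise. Assumptions \ref{as:drift} and \ref{as:minor} hold. For $x_0>1/(1-\ga)$, however, the $\mu_n$ are distinct point masses and do not converge in total variation.
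\end{remark}

The rate is expressed through the quantiles of $\alpha(Y_0)$. For $h>0$ and $t\ge0$ define
\[
A(h):=\inf\{a:\P(\alpha(Y_0)>a)\le e^{-h}\}\in[\ua,1),\qquad
\Psi(t):=\int_0^\infty he^{-h}A(h)^{t/h}\,\dint h .
\]
By dominated convergence, $\Psi$ decreases from $1$ to $0$.

\begin{theorem}\label{thm:rate}
Under Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:LT} there is a probability $\mu_*$ with the following property. For every $0<b<b_*$ there is $C$ such that
\[
\dtv(\mu_n,\mu_*)\le C(1+V(x_0))\,\Psi(bn)\qquad\text{for all }n\ge1,\ x_0\in\X .
\]
\end{theorem}

This bound is optimal for every choice of the data.

\begin{theorem}\label{thm:lower}
Let $\eta>0$, $b_*\in(0,\infty)$ and a law on $[\ua,1)$ be given. There are an ergodic environment and a kernel on $\X=\{0,1\}$ satisfying Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:LT} with these values of $\eta$ and $b_*$, such that $\alpha(Y_0)$ has the given law and, for $x_0=1$,
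\[
\dtv(\mu_n,\mu_*)\ge c\,\Psi(b_*n)\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{corollary}\label{cor:rates}
Let Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:LT} hold.
\begin{enumerate}
\item[(i)] If $\alpha$ is constant, then $\displaystyle\limsup_{n\to\infty}n^{-1/2}\log\dtv(\mu_n,\mu_*)\le-2\sqrt{b_*\log(1/\alpha)}$.
\item[(ii)] If $\E[\alpha(Y_0)^n]=O(e^{-cn^\theta})$ with $0<\theta<1$, then $\dtv(\mu_n,\mu_*)=O\big(\exp(-c'n^{\theta/(1+\theta)})\big)$.
\item[(iii)] If $\E[\alpha(Y_0)^n]=O(n^{-\theta})$ with $\theta>0$, then $\dtv(\mu_n,\mu_*)=O(n^{-\theta}\log^{1+\theta}n)$.
\end{enumerate}
The constant in (i), the exponent $\theta/(1+\theta)$ in (ii) and the order in (iii) are best possible.
\end{corollary}

\begin{remark}
The exponent $1/2$ in (i) is due to Lovas \cite{L}. The constant, the full range of $\eta$ and the lower bound are new. The smallness condition of \cite{LR}, namely $\E^{1/n^\theta}[\alpha(Y_0)^n]\to0$, falls under (ii), and the bound of \cite{LR} gives the exponent $\theta/3$ there. Case (iii) includes laws for which the smallness condition fails.
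\end{remark}

The examples behind Theorem \ref{thm:lower} have unbounded $R$. For bounded $R$ the rate is better, even though $\ga$ may still exceed $1$.

\begin{theorem}\label{thm:bounded}
If Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:LT} hold and $\sup_yR(y)<\infty$, then
\[
\dtv(\mu_n,\mu_*)\le C(1+V(x_0))\,\E[\alpha(Y_0)^{cn}] .
\]
In particular, the convergence is exponential when $\sup_y\alpha(y)<1$.
\end{theorem}

Only the constants can be improved here. To see this, take an environment that is constant in time, $V=0$, and a two-state chain that is absorbed with probability $1-\alpha(Y_0)$ at each step.

If no rate is required, the moment condition can be dropped altogether. For $s\le t$ put
\[
G_{s,t}:=K(Y_s)\prod_{j=s+1}^t(1+\eta)\ga(Y_j).
\]

\begin{assumption}[Pathwise contractivity condition]\label{as:path}
$G_{-n,0}\to0$ almost surely as $n\to\infty$.
\end{assumption}

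This is weaker than Assumption \ref{as:LT}, which gives
\begin{equation}\label{eq:EG}
\E G_{-n,0}=\E G_{0,n}\le e^{-bn}\qquad\text{for each $0<b<b_*$ and all large $n$.}
\end{equation}

\begin{theorem}\label{thm:LLN}
Under Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:path}, $\mu_n$ converges in total variation to a law $\mu_*$ that does not depend on $x_0$. If $Y$ is ergodic, then for every $x_0$ and every $\mu_*$-integrable $\Phi:\X\to\R$,
\[
\frac{\Phi(X_1)+\dots+\Phi(X_n)}{n}\to\mu_*(\Phi)\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}\label{rem:T}
In \cite{LR} the averages converge in $L^p$, for bounded $\Phi$. Truquet \cite{T} proved the strong law for the stationary chain. For ergodic $Y$, his hypotheses are $\E\log K(Y_0)<\infty$, $\E\log\ga(Y_0)<0$ and minorization on all level sets of $V$. They imply Assumption \ref{as:path} for small $\eta$, by the ergodic theorem. They also imply Assumption \ref{as:minor}: use the level $\lceil R(y)\rceil$.
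\end{remark}

\section{Ramifications}\label{sec:ram}

For a stationary process $U$, let $\mix_U(n)$ be the supremum of $|\P(E_1\cap E_2)-\P(E_1)\P(E_2)|$ over $E_1\in\sigma(U_t,t\le0)$ and $E_2\in\sigma(U_t,t\ge n)$. Let $X^*$ be the stationary version of the chain, constructed in Subsection \ref{sec:kernels}, and put
\[
M_t:=\sum_{s<t}K(Y_s)\prod_{j=s+1}^{t-1}\ga(Y_j).
\]

\begin{theorem}\label{thm:mix}
Let Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:path} hold, and let $\E M_0^\beta<\infty$ for some $0<\beta\le1$. Let $r_n$ denote either $\dtv(\mu_n,\mu_*)$ or $\mix_{(X^*,Y)}(n)$.
\begin{enumerate}
\item[(i)] If $\mix_Y(n)=O(e^{-cn})$, then $r_n=O(e^{-c'n/\log n})$.
\item[(ii)] If $\mix_Y(n)=O(e^{-cn^a})$ with $0<a<1$, then $r_n=O(e^{-c'n^a})$.
\item[(iii)] If $\mix_Y(n)=O(n^{-a})$ with $a>0$, then $r_n=O(n^{-a})$.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the tail of $\alpha(Y_0)$. One might expect an exponential rate in (i), but this is false.

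\begin{theorem}\label{thm:mixlower}
In each case of Theorem \ref{thm:mix} there is an example with $\X=\{0,1\}$, $V=0$ and constant $\ga,K$ such that, for both choices of $r_n$ and all large $n$,
\[
\text{(i) }\ r_n\ge e^{-3n/\log n},\qquad\text{(ii) }\ r_n\ge e^{-Cn^a},\qquad\text{(iii) }\ r_n\ge cn^{-a}.
\]
\end{theorem}

\begin{remark}
For stationary $Y$, the hypotheses of \cite{LT} amount to $\E M_0<\infty$ and minorization on all level sets. By Jensen's inequality and Remark \ref{rem:T}, they imply those of Theorem \ref{thm:mix}. The papers \cite{L,LT} also cover non-stationary environments, which we do not consider.

The hypotheses of \cite{LRT} are of a different kind, and (ii) is proved there for that class. In Proposition 2.6 of \cite{LRT} the environment enters through a product of minorization coefficients along an arithmetic progression. Theorem \ref{thm:mix} bounds the expectation of any such product, see \eqref{eq:two} below, with better rates in cases (i) and (iii).
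\end{remark}

Finally, the conditions may be imposed on several steps at once.

\begin{theorem}\label{thm:multi}
Let $p\ge1$. Suppose that $Q(y)V\le C(1+V)$ for all $y$, and that the $p$-step kernel in the environment $(Y_{kp},\dots,Y_{kp+p-1})_{k\in\Z}$ satisfies the hypotheses of Theorem \ref{thm:rate} or of Theorem \ref{thm:bounded}. Then the corresponding bound on $\dtv(\mu_n,\mu_*)$ holds, with $\lfloor n/p\rfloor$ in place of $n$ on the right-hand side.
\end{theorem}

\section{Stochastic gradient Langevin algorithm}\label{sec:sgld}

Call a bounded stationary real sequence $(U_k)$ \emph{regular} if $\Gamma(s):=\lim_n\frac1n\log\E e^{s(U_1+\dots+U_n)}$ exists near $s=0$ and is differentiable at $0$. Jensen's inequality gives $\Gamma(s)\ge s\E U_0$, with equality at $0$. Hence $\Gamma'(0)=\E U_0$.

Let $Y$ be $\R^m$-valued and let $H:\R^d\times\R^m\to\R^d$ be measurable. Consider
\[
X_{n+1}=X_n-\la H(X_n,Y_n)+\sqrt\la\,\xi_{n+1},
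\]
where the $\xi_n$ are i.i.d.\ standard Gaussian vectors independent of $Y$.

\begin{assumption}\label{as:sgld}
For a constant $K_1$ and a bounded measurable function $D$,
\[
\langle H(x,y),x\rangle\ge D(y)|x|^2-K_1,\qquad|H(x,y)|\le K_1(1+|x|+|y|).
\]
The sequence $(D(Y_k))$ is regular and has positive mean.
\end{assumption}

\begin{theorem}
Let Assumption \ref{as:sgld} hold, let $\E|Y_0|^4<\infty$, and let $\la>0$ be small enough. Then Theorems \ref{thm:rate}, \ref{thm:LLN} and \ref{thm:mix} apply. Moreover, without any mixing hypothesis:
\begin{enumerate}
\item[(a)] if $Y_0$ is bounded, then $\dtv(\mu_n,\mu_*)=O(e^{-cn})$;
\item[(b)] if $\E e^{s|Y_0|^2}<\infty$ for some $s>0$, then $\dtv(\mu_n,\mu_*)=O(n^{-c})$.
\end{enumerate}
\end{theorem}

Case (a) is the setting of \cite{LR}, where the bound is $O(\exp(-cn^{1/3}))$.

\begin{proof}
For $V(x)=|x|^2$ we have $[Q(y)V](x)=|x-\la H(x,y)|^2+\la d$. Expanding the square shows that, for small $\la$, Assumption \ref{as:drift} holds with
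\[
\ga(y)=1-2\la D(y)+3\la^2K_1^2\in[1/2,2],\qquad K(y)=1+|y|^2 .
\]
By the Cauchy--Schwarz inequality and $1+u\le e^u$, we get $\log\bar\ga\le3\la^2K_1^2+\frac12\Gamma(-4\la)$. This is negative for small $\la$. So $\E M_0<\infty$, and Assumption \ref{as:LT} holds for small $\eta$.

If $V(x)\le R(y)$, then $|x-\la H(x,y)|^2\le C(1+|y|^2)$. The Gaussian density of $Q(y,x,\cdot)$ is therefore at least $ce^{-C|y|^2}$ on the unit ball. Thus Assumption \ref{as:minor} holds with $\alpha(y)=1-c'e^{-C|y|^2}$, where $c'\le1/2$. In case (a) we take a ball for $\Y$ and apply Theorem \ref{thm:bounded}. In case (b),
\[
\E[\alpha(Y_0)^n]\le\P\big(C|Y_0|^2>\tfrac12\log n\big)+e^{-c'\sqrt n}
\]
decays polynomially, and Corollary \ref{cor:rates}(iii) applies.
\end{proof}

\section{Linear systems in a random environment}\label{sec:lin}

Let $X_{t+1}=\mathsf A(Y_t)X_t+\mathsf B(Y_t)\xi_{t+1}$ in $\R^d$, where now the $\xi_t$ are i.i.d., integrable and independent of $Y$.

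\begin{assumption}\label{as:lin}
The measurable matrix functions $\mathsf A,\mathsf B$ are bounded and have bounded inverses. The law of $\xi_1$ has a density that is bounded away from $0$ on compact sets. For some $p\ge1$, the sequence $U_k=\log\|\mathsf A(Y_{kp+p-1})\cdots\mathsf A(Y_{kp})\|_{\mathrm{op}}$ is regular and has negative mean.
\end{assumption}

Here too, \cite{LR} gives the rate $\exp(-cn^{1/3})$.

\begin{theorem}
Under Assumption \ref{as:lin}, $\dtv(\mu_n,\mu_*)=O(e^{-cn})$ for a law $\mu_*$ not depending on $x_0$.
\end{theorem}

\begin{proof}
Choose $s\in(0,1]$ with $\Gamma(s)<0$ and let $V(x)=|x|^s$. Since $V$ is subadditive, $Q(y)V\le C(1+V)$, and the $p$-step kernel satisfies the drift condition with $\ga=e^{sU_0}$ and a constant $K$. Thus $\bar\ga=e^{\Gamma(s)}<1$, Assumption \ref{as:LT} holds for small $\eta$, and $R$ is bounded.

Start the chain in $\{V\le\sup R\}$. Whatever the environment, it lies in a fixed ball after $p-1$ steps with probability at least $1/2$. From that ball, the next step has a density that is uniformly bounded below on the unit ball. So the minorization condition holds with a constant $\alpha$, and Theorem \ref{thm:multi} applies.
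\end{proof}

\section{Proofs}\label{sec:proofs}

The arguments of \cite{LR,T,L,LT} couple two copies of the chain, as in \cite{Ros}, and wait until both visit a small set together. We instead cancel mass directly between two laws. In a frozen environment this reduces the problem to a scalar recursion (Lemma \ref{lem:rec}). We then cut time into cycles, each of which gains almost a full factor $\alpha$ (Lemma \ref{lem:cycles}). Theorem \ref{thm:rate} follows by first-moment estimates, which use nothing about the dependence in $Y$ beyond stationarity and \eqref{eq:EG}.

The random invariant laws are built by backward iteration, as in \cite{K,T}. For Theorem \ref{thm:mix} we combine contraction in a weighted norm, as in \cite{HM}, with a Cantor-type blocking in the spirit of \cite{MPR}. The environment of Theorem \ref{thm:mixlower}(i) is defined by a signed expansion. Its positivity is proved by an induction resembling the proof of the Lov\'asz local lemma, cf.\ \cite{SS}.

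\subsection{Preliminary lemmas and notations}

In this subsection and the next, Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:path} are in force. We abbreviate $\ga(Y_t),K(Y_t),R(Y_t),\alpha(Y_t)$ to $\ga_t,K_t,R_t,\alpha_t$, and denote the left shift by $S$. For $s\le t$, let $Q_{s,t}$ be the kernel that applies $Q(Y_s),\dots,Q(Y_{t-1})$ in this order, and let $\Pi_{s,t}=\prod_{j=s}^{t-1}\ga_j$. Thus $\mu_n=\E[\delta_{x_0}Q_{0,n}]$.

By Assumption \ref{as:path}, $M_t=\sum_{s<t}(1+\eta)^{s+1-t}G_{s,t-1}$ is almost surely finite. Using $K\ge1$ and iterating the drift condition, we get
\begin{equation}\label{eq:drift}
\max(1,\Pi_{s,t})\le M_t,\qquad Q_{s,t}V\le\Pi_{s,t}V+M_t .
\end{equation}

Given $v\ge1$, set $v_0=v$ and define recursively
\[
w_t=\Big(1-\frac{v_t}{R_t}\Big)_+,\qquad q_t=1-(1-\alpha_t)w_t,\qquad v_{t+1}=\frac{\ga_tv_t+K_t}{q_t},\qquad p_n(v)=\prod_{t=0}^{n-1}q_t .
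\]
Note that $v_t\ge1$, $0\le w_t<1$ and $\max(\ua,1-w_t)\le q_t\le1$.

\begin{lemma}\label{lem:rec}
If $\nu,\nu'$ are probabilities with $\nu(V),\nu'(V)\le v$, then $\|(\nu-\nu')Q_{0,n}\|\le2p_n(v)$.
\end{lemma}

\begin{proof}
We show by induction that $(\nu-\nu')Q_{0,t}=p_t(v)(\nu_t-\nu_t')$ for some probabilities with $\nu_t(V),\nu_t'(V)\le v_t$. This is clear for $t=0$. If it holds for $t$, then $\nu_t(\{V\le R_t\})\ge w_t$ by Markov's inequality. By Assumption \ref{as:minor},
\[
\nu_{t+1}:=q_t^{-1}\big(\nu_tQ(Y_t)-(1-\alpha_t)w_t\,\kappa(Y_t,\cdot)\big)
\]
is a probability, and $\nu_{t+1}(V)\le(\ga_tv_t+K_t)/q_t=v_{t+1}$. Define $\nu'_{t+1}$ in the same way. Then $(\nu_t-\nu_t')Q(Y_t)=q_t(\nu_{t+1}-\nu_{t+1}')$.
\end{proof}

\begin{lemma}\label{lem:prod}
For $n\ge1$,
\begin{equation}\label{eq:first}
\prod_{j=0}^{n-1}(1-w_j)^2\le v(1+\eta)^n\Pi_{0,n}.
\end{equation}
If $0\le s<t$ and $w_s>0$, then
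\begin{equation}\label{eq:later}
\prod_{j=s+1}^{t}(1-w_j)^2\le G_{s,t}/\ua .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_t=\eta\ga_tv_t$. Then
\[
1-w_t=\min(1,u_t/K_t)\le u_t,\qquad u_{t+1}=\ga_{t+1}(u_t+\eta K_t)/q_t .
\]
As $K_t\le u_t/(1-w_t)$ and $q_t\ge1-w_t$, it follows that $(1-w_t)^2u_{t+1}\le(1+\eta)\ga_{t+1}u_t$. Hence, for $r\le t$,
\[
\prod_{j=r}^t(1-w_j)^2\le u_t\prod_{j=r}^{t-1}(1-w_j)^2\le u_r\prod_{j=r+1}^t(1+\eta)\ga_j .
\]
The choice $r=0$ gives \eqref{eq:first}. If $w_s>0$, then $u_s<K_s$, so $u_{s+1}\le(1+\eta)\ga_{s+1}K_s/\ua$. The choice $r=s+1$ now gives \eqref{eq:later}.
\end{proof}

Fix $\delta\in(0,1)$ and define
\begin{gather*}
T(v)=\inf\{n\ge1:v(1+\eta)^n\Pi_{0,n}\le\ua^2\delta^2\},\\
L_s=\inf\{l\ge1:G_{s,s+l}\le\ua^3\delta^2\},\qquad\Lambda_t=\sup\{L_s:s<t\le s+L_s\}.
\end{gather*}
By stationarity, $G_{s,s+l}\to0$ in probability as $l\to\infty$, so $\liminf_lG_{s,s+l}=0$ almost surely. Since $(1+\eta)^n\Pi_{0,n}\le G_{-1,n-1}$, almost surely all the $L_s$ and all the $T(v)$ are finite. Also $G_{s,t-1}\to0$ as $s\to-\infty$, so only finitely many $s$ enter the definition of $\Lambda_t$. Thus $(\Lambda_t)$ is an almost surely finite stationary sequence.

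\begin{lemma}\label{lem:cycles}
For real $\ell>0$ and $A\in[\ua,1)$, let $B_n(\ell,A)=\sum_{t=0}^{n-1}\big(\ind_{\{\Lambda_t>\ell\}}+\ell\,\ind_{\{\alpha_t>A\}}\big)$. Then
\[
p_n(v)\le\ua^{-1}A^{(1-\delta)(n-T(v)-B_n(\ell,A))/\ell}.
\]
\end{lemma}

\begin{proof}
Cut $\N$ into consecutive intervals $I_0,I_1,\dots$, ending each one as soon as the product of the $1-w_j$ over it is at most $\ua\delta$. By \eqref{eq:first}, $|I_0|\le T(v)$. Let $k\ge1$. The last point $s$ of $I_{k-1}$ has $w_s>0$, so $|I_k|\le L_s$ by \eqref{eq:later}. Consequently $|I_k|\le\Lambda_t$ for every $t\in I_k$.

Call $I_k$, $k\ge1$, \emph{good} if $I_k\subset[0,n)$, $|I_k|\le\ell$ and $\alpha_t\le A$ on $I_k$. Let $N$ be the number of good intervals. We count the points of $[0,n)\setminus I_0$. Those in intervals longer than $\ell$ have $\Lambda_t>\ell$. Each remaining interval has at most $\ell$ points, and either is good, or contains some $t<n$ with $\alpha_t>A$, or contains $n$. Therefore
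\[
n\le T(v)+B_n(\ell,A)+(N+1)\ell .
\]
The function $x\mapsto\prod_{j\in I_k}(1-xw_j)$ is convex on $[0,1]$. It equals $1$ at $0$ and is at most $\ua\delta$ at $1$. For a good interval this gives
\[
\prod_{j\in I_k}q_j\le\prod_{j\in I_k}\big(1-(1-A)w_j\big)\le A+(1-A)\ua\delta\le Ae^{\delta(1-A)}\le A^{1-\delta}.
\]
Hence $p_n(v)\le A^{(1-\delta)N}$, and the claim follows.
\end{proof}

\subsection{Pointwise convergence of kernels}\label{sec:kernels}

\begin{lemma}\label{lem:quenched}
Almost surely there is $c_1>0$ such that, for every $v\ge1$, $p_n(v)\le e^{-c_1n}$ for all large $n$. If $Y$ is ergodic, $c_1$ can be taken deterministic.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the invariant $\sigma$-algebra of $Y$. By Birkhoff's theorem, almost surely
\[
B_n(\ell,A)/n\to\P(\Lambda_0>\ell\mid\mathcal I)+\ell\,\P(\alpha_0>A\mid\mathcal I)
\]
for all integer $\ell$ and rational $A$. The limit is below $1/2$ if we first take $\ell$ large and then $A$ close to $1$. In the ergodic case these choices are deterministic. Now apply Lemma \ref{lem:cycles}.
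\end{proof}

\begin{lemma}\label{lem:pi}
Almost surely, for all $t$ and $x$, the limit $\pi_t=\lim_{s\to-\infty}\delta_xQ_{s,t}$ exists in total variation and does not depend on $x$. Moreover, $\pi_tQ(Y_t)=\pi_{t+1}$ and $\pi_t(V)\le M_t$.
\end{lemma}

\begin{proof}
By stationarity we may take $t=0$. Let $r\in\N$. If $V(x)\le r$ and $s\le-n$, then $\delta_xQ_{s,-n}(V)\le(1+r)M_{-n}$ by \eqref{eq:drift}. By Lemma \ref{lem:rec}, the diameter of
\[
\{\delta_xQ_{s,0}:s\le-n,\ V(x)\le r\}
\]
is bounded by a random variable with the law of $2p_n((1+r)M_0)$. These bounds tend to $0$ in probability by Lemma \ref{lem:quenched}, hence almost surely along a subsequence. The diameters decrease in $n$, so they tend to $0$. This proves the first claim, and the identity follows by passing to the limit.

Finally, $\Pi_{s,0}\to0$ as $s\to-\infty$, so \eqref{eq:drift} gives $\pi_0(\min(V,k))\le M_0$ for every $k$. Let $k\to\infty$.
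\end{proof}

The sequence $(\pi_t)$ is stationary, and $\pi_t$ is a measurable function of $(Y_s)_{s<t}$. We put $\mu_*=\E\pi_0$. We let $(X_t^*)_{t\in\Z}$ be, given $Y$, the Markov chain with marginals $\pi_t$ and kernels $Q(Y_t)$. Then $(X^*,Y)$ is stationary. By Lemma \ref{lem:rec},
\begin{equation}\label{eq:basic}
\dtv(\mu_n,\mu_*)\le\E\|(\delta_{x_0}-\pi_0)Q_{0,n}\|\le2\,\E\,p_n(V(x_0)+M_0).
\end{equation}

\subsection{Proofs of Theorems \ref{thm:rate}, \ref{thm:bounded} and \ref{thm:multi}}

In this subsection $v=V(x_0)+M_0$, and constants do not depend on $x_0$. We have $v\le(1+V(x_0))M_0$ and $M_0(1+\eta)^n\Pi_{0,n}\le\sum_{s<0}G_{s,n-1}$. So \eqref{eq:EG} yields, for each $0<b_1<b_*$ and all large $n$,
\begin{equation}\label{eq:start}
\E[v(1+\eta)^n\Pi_{0,n}]\le C(1+V(x_0))e^{-b_1n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Choose $b_1\in(b,b_*)$ and $\delta\in(0,1/2)$ with $(1-\delta)(1-2\delta)b_1\ge b$. By Markov's inequality, \eqref{eq:start} and \eqref{eq:EG},
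\[
\P(T(v)>\delta n)\le C(1+V(x_0))e^{-b_1\delta n},\qquad\P(L_0>\ell)\le Ce^{-b_1\ell}.
\]
After enlarging $C$, these hold for all $n$ and all $\ell>0$. By stationarity,
\[
\P(\Lambda_0>\ell)\le\sum_{k\ge1}\P(L_{-k}>\ell,\ L_{-k}\ge k)=\E[L_0\ind_{\{L_0>\ell\}}]\le C(1+\ell)e^{-b_1\ell}.
\]
Let $\Xi$ be a random variable with density $he^{-h}$ on $(0,\infty)$, so that $\P(\Xi>h)=(1+h)e^{-h}$. Since $\P(\alpha_0>A(h))\le e^{-h}$, Markov's inequality gives
\[
\P\big(B_n(h/b_1,A(h))>\delta n\big)\le C\,\P(\Xi>h)\qquad\text{for all }h>0 .
\]
Put $Z=\ua\,p_n(v)\ind_{\{T(v)\le\delta n\}}$ and $f(h)=A(h)^{bn/h}$. By Lemma \ref{lem:cycles} and the choice of $\delta$,
\[
\P(Z>f(h))\le C\,\P(\Xi>h)\qquad\text{for all }h>0 .
\]
The function $f$ is non-decreasing, with limits $0$ at $0$ and $1$ at $\infty$. For $z\in(0,1)$ let $h_z=\sup\{h:f(h)\le z\}$. Letting $h\uparrow h_z$, we get
\[
\P(Z>z)\le C\,\P(\Xi>h_z)\le C\,\P(f(\Xi)>z).
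\]
Integration over $z$ gives $\E Z\le C\,\E f(\Xi)=C\Psi(bn)$. Therefore
\[
\E p_n(v)\le C\Psi(bn)+C(1+V(x_0))e^{-b_1\delta n}.
\]
As $\Psi(t)\ge\ua^{\sqrt t}\,\P(\Xi>\sqrt t)\ge(\ua/e)^{\sqrt t}$, we have $e^{-b_1\delta n}\le C\Psi(bn)$. We conclude by \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Since $v_j\ge1$, we have $1-w_j\ge z:=\min(1,1/\sup R)$. Hence $1-w_j\ge e^{-w_j/(1-w_j)}\ge e^{-w_j/z}$. Let $W=\sum_{j=0}^{n-1}w_j$ and $c_2=b_1z/4$. By \eqref{eq:first} and \eqref{eq:start}, $\E e^{-2W/z}\le C(1+V(x_0))e^{-b_1n}$, and so
\[
\P(W<c_2n)\le C(1+V(x_0))e^{-b_1n/2}.
\]
As $-\log\alpha_j\le(1-\alpha_j)/\ua$, we have $q_j\le e^{-(1-\alpha_j)w_j}\le\alpha_j^{\ua w_j}$. On $\{W\ge c_2n\}$, the weighted arithmetic--geometric mean inequality gives
\[
p_n(v)\le\prod_{j=0}^{n-1}\big(\alpha_j^{\ua W}\big)^{w_j/W}\le\sum_{j=0}^{n-1}\frac{w_j}{W}\,\alpha_j^{\ua W}\le\frac1{c_2n}\sum_{j=0}^{n-1}\alpha_j^{\ua c_2n}.
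\]
Take expectations and use \eqref{eq:basic}. For small $c$, both $e^{-b_1n/2}$ and $\E[\alpha_0^{\ua c_2n}]$ are at most $\E[\alpha_0^{cn}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Write $n=kp+j$ with $0\le j<p$. By stationarity, $\mu_n=\E[\nu Q_{0,kp}]$, where $\nu=\delta_{x_0}Q_{-j,0}$ satisfies $\nu(V)\le C(1+V(x_0))$. So $\dtv(\mu_n,\mu_*)\le2\,\E\,p_k(C(1+V(x_0))+M_0)$, where $p_k$, $M_0$ and $\mu_*$ refer to the $p$-step kernel. The two preceding proofs bound this expectation, with $C(1+V(x_0))$ in the role of $V(x_0)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:rates}}

We use the fact that $A$ maps the standard exponential law to the law of $\alpha(Y_0)$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $A$ be the function associated with the given law. For $h>0$ put
\[
l(h)=\lceil h/b_*\rceil,\qquad N(h)=\Big\lceil\frac{4h^2}{b_*\log(1/A(h))}\Big\rceil .
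\]

\emph{The environment.} A \emph{period} of type $h$ consists of $l(h)-1$ idle steps followed by one active step. An \emph{epoch} of type $h$ consists of $N(h)$ such periods. Active steps carry the label $\alpha=A(h)$. Idle steps carry independent labels $\alpha$ with the given law.

Concatenate i.i.d.\ epochs whose type has density proportional to $e^{-h}/N(h)$. Their mean length is finite, so this regenerative process has a stationary version, which is ergodic. In it, the epoch covering a given time is length-biased, and the position of that time in the epoch is uniform. Let $Y_t$ record the type $h_t$, the kind of step and the label at time $t$.

Then $h_t$ has density $l(h)e^{-h}/z_0$, where $z_0$ is a normalizing constant. Given that step $t$ is active, $h_t$ is standard exponential. Hence $\alpha(Y_0)$ has the given law.

\emph{The chain.} State $0$ is absorbing. State $1$ is kept at idle steps, and kept with probability $A(h)$ at active steps. Let $\rho=\sqrt{1+\eta}$, $V(0)=0$, $V(1)=\rho/(\rho-1)$, and
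\[
\text{idle: }\ \ga=\frac{\rho^{1/l(h)}}{1+\eta},\ K=(1-\ga)V(1);\qquad
\text{active: }\ \ga=\frac{e^{-b_*l(h)}}{\rho(1+\eta)},\ K=V(1).
\]
At idle steps $\ga\le1/\rho$, so $K\ge1$, and Assumption \ref{as:drift} holds. At idle steps also $(1+\eta)\ga>1$, so $R<V(1)$ and the small set is $\{0\}$. Thus Assumption \ref{as:minor} holds with $\kappa=\delta_0$ at both kinds of steps.

We compute $\bar\ga$. A period whose active step lies in $[1,n]$ contributes a factor at most $e^{-b_*l(h)}$ to $\prod_{j=1}^n(1+\eta)\ga_j$. An unfinished last period contributes at most $\rho$. Hence $G_{0,n}\le C\exp(-b_*(n-l(h_n))_+)$, and
\[
\E G_{0,n}\le C\int_0^\infty(1+h)e^{-h-(b_*n-h)_+}\,\dint h\le Cn^2e^{-b_*n}.
\]
On the other hand, steps $1,\dots,n$ are all idle with probability
\[
z_0^{-1}\int_0^\infty(l(h)-n)_+e^{-h}\,\dint h\ge z_0^{-1}e^{-b_*n},
\]
and then $G_{0,n}\ge1$. So $(1+\eta)\bar\ga=e^{-b_*}$, as required.

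\emph{The lower bound.} Clearly $\mu_*=\delta_0$. Let $t=b_*n$. Given $h_0=h$ with $N(h)\ge2n$, the times $0,\dots,n-1$ lie in one epoch with probability at least $1/2$. They then contain at most $t/h+1$ active steps. Therefore
\[
\dtv(\mu_n,\mu_*)=2\P(X_n=1)\ge\frac{\ua}{z_0b_*}\int_{\{N(h)\ge2n\}}he^{-h}A(h)^{t/h}\,\dint h .
\]
If $N(h)<2n$, then $A(h)^{t/(2h)}\le e^{-h}$ by the definition of $N$. Since $A$ is non-decreasing,
\[
\int_{\{N(h)<2n\}}he^{-h}A(h)^{t/h}\,\dint h\le\int_0^\infty he^{-2h}A(2h)^{t/(2h)}\,\dint h=\tfrac14\Psi(t).
\]
So the integral over $\{N(h)\ge2n\}$ is at least $\frac34\Psi(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Splitting the integral defining $\Psi$ at any $h>0$ gives
\begin{equation}\label{eq:Psi}
(1+h)e^{-h}A(h)^{t/h}\le\Psi(t)\le(1+h)e^{-h}+h\,\E[\alpha(Y_0)^{t/h}].
\end{equation}
By Theorems \ref{thm:rate} and \ref{thm:lower}, it suffices to estimate $\Psi$.

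(i) Let $a=\log(1/\alpha)$ and $0<\epsilon<1$. From $h+at/h\ge\epsilon h+2\sqrt{(1-\epsilon)at}$ we get $\Psi(t)\le\epsilon^{-2}e^{-2\sqrt{(1-\epsilon)at}}$. The choice $h=\sqrt{at}$ in \eqref{eq:Psi} gives $\Psi(t)\ge e^{-2\sqrt{at}}$.

(ii) Take $h=t^{\theta/(1+\theta)}$ in \eqref{eq:Psi}. For optimality use the same $h$ and the law with $A(h)=\exp(-(1+h)^{1-1/\theta})$. This law satisfies the hypothesis, because $\E[\alpha(Y_0)^n]\le e^{-n^\theta}+A(n^\theta)^n$.

(iii) Take $h=\theta\log t$ in the upper bound. For optimality let $A(h)=\exp(-e^{-h/\theta})$. Then $\E[\alpha(Y_0)^n]=\int_0^1\exp(-nu^{1/\theta})\,\dint u=O(n^{-\theta})$, and we take $h=\theta\log(t/\log t)$ in the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LLN}}

The first statement follows from \eqref{eq:basic}, Lemma \ref{lem:quenched} and dominated convergence.

Let $Y$ be ergodic and let $F\subset\X^\N$ be measurable and shift-invariant. Let $g(Y,x)$ be the probability that the chain started at $x$ in the frozen environment $Y$ has its path in $F$. By the Markov property,
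\[
g(Y,x)=\int g(S^nY,z)\,Q_{0,n}(x,\dint z).
\]
By Lemmas \ref{lem:rec} and \ref{lem:quenched}, $g(Y,\cdot)$ is therefore almost surely a constant $\bar g(Y)$, and $\bar g(SY)=\bar g(Y)$. By ergodicity, $\bar g$ is deterministic.

Now $\P(X\in F\mid Y,X_0,\dots,X_n)=g(S^nY,X_n)=\bar g$ for every $n$. By L\'evy's zero--one law, $\bar g\in\{0,1\}$. Thus
\[
\P(X\in F)=\P\big((X_t^*)_{t\ge0}\in F\big)\in\{0,1\}.
\]
In particular $X^*$ is ergodic. Take for $F$ the set of paths along which the averages of $\Phi$ tend to $\mu_*(\Phi)$. By Birkhoff's theorem the second probability is $1$, and hence so is the first.\qed

\subsection{Proof of Theorem \ref{thm:mix}}

Let $\|\sigma\|_V=|\sigma|(1+V)$ and
\[
\Delta_{s,t}=\sup_{x,x'}\frac{\|(\delta_x-\delta_{x'})Q_{s,t}\|_V}{2+V(x)+V(x')} .
\]
By the measurable projection theorem, $\Delta_{s,t}$ is measurable for the completion of $\sigma(Y_s,\dots,Y_{t-1})$. A signed measure $\sigma\ne0$ of total mass zero equals $\iint(\delta_x-\delta_{x'})\,\sigma^+(\dint x)\sigma^-(\dint x')/\sigma^+(\X)$, so $\|\sigma Q_{s,t}\|_V\le\Delta_{s,t}\|\sigma\|_V$. Together with \eqref{eq:drift}, this gives
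\begin{equation}\label{eq:sub}
\Delta_{r,t}\le\Delta_{r,s}\Delta_{s,t},\qquad\Delta_{s,t}\le2M_t\qquad(r\le s\le t).
\end{equation}
Put $D_0=\E(2M_0)^\beta\ge1$ and $e_n=\E\min(1,M_0\Delta_{0,n})$.

\medskip
\noindent\emph{Step 1: it is enough to bound $e_n$.} We have $\|\delta_{x_0}-\pi_0\|_V\le(3+V(x_0))M_0$. So \eqref{eq:basic} gives $\dtv(\mu_n,\mu_*)\le(3+V(x_0))e_n$.

Next let $E_1$ and $E_2$ be events determined by $(X_t^*,Y_t)$ for $t\le0$ and for $t\ge2n$, respectively. Given $Y$ and $(X_t^*)_{t\le n}$, the probability of $E_2$ is $F(X_n^*)$. Here $F=Q_{n,2n}f$, for a function $f:\X\to[0,1]$ determined by $(Y_t)_{t\ge2n}$. By Jensen's inequality given $Y$,
\[
\E|F(X_n^*)-F(x_0)|\le\E\min\big(1,\Delta_{n,2n}(2+V(x_0)+M_n)\big)\le(3+V(x_0))e_n .
\]
Moreover, $\P(E_1\mid Y)$ is determined by $(Y_t)_{t\le0}$, and $F(x_0)$ by $(Y_t)_{t\ge n}$. Lemma \ref{lem:cov}(a) now gives
\[
\mix_{(X^*,Y)}(2n)\le\mix_Y(n)+(3+V(x_0))e_n .
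\]

\noindent\emph{Step 2: $\P(\Delta_{0,t}>e^{-c_0t})\to0$ for some $c_0>0$.} Let $n=\lfloor t/3\rfloor$, and let $p'$ be the value of $p_n(2M_0)$ in the shifted environment $S^nY$. Fix $x,x'$ and put
\[
u=2+V(x)+V(x'),\qquad\sigma=(\delta_x-\delta_{x'})Q_{0,2n}.
\]
If $u\Pi_{0,n}\le1$, then $\delta_xQ_{0,n}(V)$ and $\delta_{x'}Q_{0,n}(V)$ are at most $2M_n$, so $\|\sigma\|\le2p'\le up'$. Otherwise $\|\sigma\|\le2\le2u\Pi_{0,n}$. By \eqref{eq:drift},
\[
|\sigma|(V)\le uM_{2n},\qquad\|\sigma Q_{2n,t}\|_V\le\Pi_{2n,t}|\sigma|(V)+2M_t\|\sigma\| .
\]
Hence $\Delta_{0,t}\le\Pi_{2n,t}M_{2n}+2M_t(p'+2\Pi_{0,n})$.

A strongly mixing process is ergodic, so $c_1$ in Lemma \ref{lem:quenched} is deterministic. With probability tending to $1$, we have $p'\le e^{-c_1n}$, both products $\Pi$ are at most $(1+\eta)^{-n}$, and $M_{2n},M_t\le n$. The claim follows.

\medskip
\noindent\emph{Step 3: doubling the scale.} For $i\ge4$ let $\varphi(n,i)=\E\Delta_{0,n}^{\beta/i}$. By \eqref{eq:sub},
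\[
\Delta_{0,2n+g}\le2M_{n+g}\,\Delta_{0,n}\,\Delta_{n+g,2n+g}.
\]
Apply H\"older's inequality with exponents $i+1$ and $(i+1)/i$, and then Lemma \ref{lem:cov}(b), noting that $\E\Delta_{0,n}^{4\beta/i}\le D_0$. We obtain a constant $D\ge1$, independent of $n,g,i$, such that
\begin{equation}\label{eq:double}
\begin{split}
\varphi(2n+g,i+1)&\le D_0^{1/(i+1)}\Big(\E\big[\Delta_{0,n}^{\beta/i}\Delta_{n+g,2n+g}^{\beta/i}\big]\Big)^{i/(i+1)}\\
&\le D\max\big(\varphi(n,i)^2,\mix_Y(g)^{1/2}\big)^{i/(i+1)} .
\end{split}
\end{equation}
Let $g_k$ be the least positive integer with $\mix_Y(g_k)^{1/2}\le D^{-4}\exp(-2^{k+2})$. Fix $m\ge4$ and put $y_k=2^{k+1}m/(m+k)$. By the Cauchy--Schwarz inequality,
\[
\varphi(n,m)\le e^{-c_0\beta n/m}+D_0^{1/2}\,\P(\Delta_{0,n}>e^{-c_0n})^{1/2}.
\]
By Step 2 there is an integer $C_0$, independent of $m$, such that this is at most $D^{-2}e^{-2}$ for all $n\ge n_0:=C_0m$. Put $n_{k+1}=2n_k+g_k$. We claim that
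\[
\varphi(n,m+k)\le D^{-2}e^{-y_k}\qquad\text{for all }n\ge n_k .
\]
This has just been shown for $k=0$. For the induction step, write $n\ge n_{k+1}$ as $2n_k+g$ with $g\ge g_k$, and use \eqref{eq:double} with $i=m+k$. It gives
\[
\varphi(n,i+1)\le D\big(D^{-4}e^{-2y_k}\big)^{i/(i+1)}\le D^{-2}e^{-y_{k+1}},
\]
because $i/(i+1)\ge4/5$ and $y_{k+1}=2y_k\,i/(i+1)$. Taking $k=m$, we conclude that
\begin{equation}\label{eq:scale}
\varphi(n,2m)\le\exp(-2^m)\qquad\text{for }n\ge N_m:=2^m\Big(C_0m+\sum_{k=0}^{m-1}2^{-k}g_k\Big).
\end{equation}

\noindent\emph{Step 4: cases (i) and (ii).} By the Cauchy--Schwarz inequality,
\[
e_n\le\E(M_0\Delta_{0,n})^{\beta/(4m)}\le D_0^{1/2}\varphi(n,2m)^{1/2}.
\]
In case (i), $g_k\le C2^k$, so $N_m\le Cm2^m$. For large $n$ we may thus use \eqref{eq:scale} with some $m$ such that $2^m\ge cn/\log n$. In case (ii), $g_k\le C2^{k/a}$, so $N_m\le C2^{m/a}$, and we may take $2^m\ge cn^a$.

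\medskip
\noindent\emph{Step 5: case (iii).} Now $g_k\le\exp(C2^k)$, so $N_m\le\exp(C2^m)$. By \eqref{eq:scale} there are $\tau>0$ and $m=m(n)\to\infty$ with $\varphi(n,2m)\le n^{-2\tau}$. Let $\zeta=a+3a/\beta$. For large $n$, Markov's inequality gives
\[
\P(\Delta_{0,n}>n^{-\zeta})\le n^{\zeta\beta/(2m)-2\tau}\le n^{-\tau}.
\]
Fix an integer $J\ge a/\tau$ and let $l=\lfloor n/(2J)\rfloor$. Applying the definition of $\mix_Y$ repeatedly, we get
\[
\P\big(\Delta_{2jl,(2j+1)l}>l^{-\zeta}\text{ for all }0\le j<J\big)\le l^{-\tau J}+J\mix_Y(l)=O(n^{-a}).
\]
Also, $M_n$ and each $M_{2jl}$ exceed $l^{a/\beta}$ with probability at most $D_0l^{-a}$. Outside all these events, \eqref{eq:sub} gives, for a suitable $j$,
\[
M_0\Delta_{0,n}\le M_0\cdot2M_{2jl}\cdot l^{-\zeta}\cdot2M_n\le4l^{-a}.
\]
Hence $e_n=O(n^{-a})$.\qed

\subsection{Proof of Theorem \ref{thm:mixlower}}

The main point is to build an exponentially mixing sequence in which long constant runs are more than exponentially likely.

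\begin{lemma}\label{lem:runs}
There are $j_0$ and a stationary $\N^+$-valued process $Y$ with $\mix_Y(n)=O(e^{-cn})$ such that, for all $j\ge j_0$ and $k\ge2$,
\[
\P(Y_0=\dots=Y_{k-1}=j)\ge\tfrac14e^{-f_j(k)},\qquad f_j(k):=j+\frac{k}{\log(e+k/j)} .
\]
\end{lemma}

\begin{proof}
To a pair $(j,k)$ with $k\ge2$ attach
\[
\la=\log(e+k/j),\qquad m=\max(1,\lfloor\la/10\rfloor).
\]
Then $\la/20\le m\le\la\le\log(e+k)$. If $m\ge2$, then $\la\ge20$ and
\begin{equation}\label{eq:j}
k/j=e^\la-e\ge\la^2 .
\end{equation}
Split $\{1,\dots,k\}$ into $m$ consecutive \emph{cells} whose lengths $g_1,\dots,g_m$ differ by at most one. Then $g_i\ge2$ and $k/(2m)\le g_i\le2k/m$. Since $8^m\le(e+k)^3$ and $\la\le\log(e+k)$, we can fix $j_0\ge2$ so large that
\begin{equation}\label{eq:small}
\sum_{j\ge j_0}\sum_{k\ge2}k\,8^me^{-j-k/(2\la^2)}\le\frac12 .
\end{equation}

\emph{Definition.} We define signed measures $P_n$ on words of length $n$ over $\N^+$. Juxtaposition denotes the product measure on concatenated words, and $\delta_j^g$ is the point mass at the word $(j,\dots,j)$ of length $g$. Let $P_0$ be the unit mass on the empty word, and
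\[
\sigma_{j,k}=e^{-f_j(k)}\prod_{i=1}^m\big(\delta_j^{g_i}-P_1P_{g_i-1}\big),\qquad
P_n=P_{n-1}\delta_1^1+\sum_{j\ge j_0}\sum_{k=2}^nP_{n-k}\,\sigma_{j,k}.
\]
As $\sigma_{j,k}$ involves only measures $P_l$ with $l<k$, this is a valid recursion. The sum over $j$ converges absolutely because $f_j(k)\ge j$. By induction, every $P_n$ has total mass $1$, and every factor in the product defining $\sigma_{j,k}$ has total mass $0$.

Unfolding the recursion writes $P_n$ as a sum over tilings of $\{1,\dots,n\}$ by single sites carrying $\delta_1^1$ and by tiles carrying some $\sigma_{j,k}$. Fix $0<r<n$ and sort the tilings according to the tile, if any, that contains both $r$ and $r+1$. This gives
\begin{equation}\label{eq:cut}
P_n=P_rP_{n-r}+\sum_{j\ge j_0}\ \sum_{0\le s<r<s+k\le n}P_s\,\sigma_{j,k}\,P_{n-s-k}.
\end{equation}
For each $k$ there are at most $k$ values of $s$.

\emph{Positivity.} We prove by induction on $n\ge2$ that
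\begin{equation}\label{eq:pos}
P_n\ge\tfrac12P_rP_{n-r}\quad(0<r<n),\qquad P_n\ge e^{-f_j(n)}\delta_j^n\quad(j\ge j_0).
\end{equation}
Assume this for all lengths from $2$ to $n-1$, so that $P_l\ge0$ for $l<n$. Let $\Theta=\max_{0<r<n}P_rP_{n-r}$, the maximum being taken word by word. A product of $q\ge2$ measures $P_l$, with positive lengths adding up to $n$, is at most $2^{q-2}\Theta$. Indeed, \eqref{eq:pos} lets us merge its first $q-1$ factors.

Expand the product defining $\sigma_{j,k}$, $k\le n$, into $2^m$ terms. One of them is $e^{-f_j(k)}\delta_j^k\ge0$; call the others \emph{mixed}. A mixed term has the factor $P_1P_{g_i-1}$ in $p\ge1$ cells. The other cells form at most $p+1$ maximal runs, whose lengths $l_1,l_2,\dots$ lie in $[2,k)$. We claim that
\begin{equation}\label{eq:slack}
\sum_if_j(l_i)\le\frac k\la-\frac k{\la^2}=f_j(k)-j-\frac k{\la^2}.
\end{equation}
If $m=1$, the sum is empty and the claim follows from $\la\ge1$. Let $m\ge2$, so that every cell has length at least $k/(2m)\ge5k/\la$. For a run of length $l$,
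\[
\log(e+l/j)\ge\la-\log(k/l)\ge\la-\log\la\ge\la/2 .
\]
Using \eqref{eq:j} and $l\log(k/l)\le k/e$, we deduce that
\[
f_j(l)\le j+\frac l\la+\frac{2l\log(k/l)}{\la^2}\le\frac l\la+\frac{2k}{\la^2}.
\]
Since $\sum_il_i\le k-5pk/\la$, the sum in \eqref{eq:slack} is at most $k/\la-(5p-2(p+1))k/\la^2$. This proves \eqref{eq:slack}.

On each run use the bound $\delta_j^l\le e^{f_j(l)}P_l$. By \eqref{eq:slack}, a mixed term of $P_s\sigma_{j,k}P_{n-s-k}$ is then bounded in absolute value by $e^{-j-k/\la^2}$ times a product of between $2$ and $2m+2$ measures $P_l$ of positive length. So it is at most $4^me^{-j-k/\la^2}\Theta$. By \eqref{eq:small}, the absolute values of all mixed terms in \eqref{eq:cut} add up to at most $\Theta/2$. Of the remaining non-negative terms of the sum, keep those with $k=n$. We obtain, for every $r$,
\[
P_n\ge P_rP_{n-r}-\tfrac12\Theta+\sum_{j\ge j_0}e^{-f_j(n)}\delta_j^n .
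\]
Maximizing over $r$ gives $P_n\ge\frac12\Theta+\sum_je^{-f_j(n)}\delta_j^n$, which proves \eqref{eq:pos}. In particular, every $P_n$ is a probability.

\emph{Decoupling.} Let $d\ge1$, and integrate out in \eqref{eq:cut} all sites in $(r-d,r+d]$. If all cells of the tile have length at most $d$, then the cell containing site $r$ is integrated out entirely, and the term vanishes. Otherwise $d<2k/m\le40k/\la$, and
\[
\|\sigma_{j,k}\|\le2^me^{-j-k/\la}\le e^{-d/80}\,2^me^{-j-k/(2\la^2)} .
\]
By \eqref{eq:small}, it follows that
\begin{equation}\label{eq:dec}
\text{the marginals of $P_n$ and $P_rP_{n-r}$ outside $(r-d,r+d]$ differ by at most $e^{-d/80}$ in norm.}
\end{equation}

\emph{The process.} For a finite interval $I\subset\Z$, let $P_I$ be $P_{|I|}$ placed on $I$. Let $W$ be a finite set, and let $I\subset I'$ be intervals containing all sites within distance $d$ of $W$. Apply \eqref{eq:dec} at each end of $I$ that is not an end of $I'$. It shows that the marginals of $P_I$ and $P_{I'}$ on $W$ differ by at most $2e^{-d/80}$. So these marginals converge in total variation as $I\uparrow\Z$. The limits are consistent and shift-invariant, and they define a stationary process $Y$.

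Consider two cylinder events, depending on sites $\le0$ and on sites $>2d$ respectively. Cutting $I$ between $d$ and $d+1$, we see from \eqref{eq:dec} that their covariance under $P_I$ is at most $3e^{-d/80}$ in absolute value. Passing to the limit, and approximating general events by cylinders, gives $\mix_Y(2d+1)\le3e^{-d/80}$.

Finally, \eqref{eq:pos} gives $P_{2s+k}\ge\frac14e^{-f_j(k)}P_s\,\delta_j^k\,P_s$. Letting $s\to\infty$ proves the bound on constant runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixlower}]
In environment $y$, let the chain keep its state with probability $\alpha(y)$, and otherwise draw a new state by a fair coin. Assumptions \ref{as:drift}, \ref{as:minor} and \ref{as:LT} hold with $V=0$, $K=\eta=1$ and $\ga=1/4$, and $M_0$ is a constant. The laws $\pi_t$ and $\mu_*$ are uniform, and
\begin{equation}\label{eq:two}
\dtv(\mu_n,\mu_*)=\E\prod_{t=0}^{n-1}\alpha(Y_t)=4\,\cov(X_0^*,X_n^*)\le4\,\mix_{(X^*,Y)}(n).
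\end{equation}
We take $\Y=\N^+$ and $\alpha(y)=e^{-1/y}$.

For (i), use the process of Lemma \ref{lem:runs} with $k=n$ and $j=\lceil\sqrt n\rceil$. The expectation in \eqref{eq:two} is at least
\[
\tfrac14e^{-n/j-f_j(n)}=\exp\big(-(2+o(1))\,n/\log n\big).
\]

For (ii) and (iii), let $(\zeta_s)_{s\in\Z}$ be i.i.d.\ in $\N^+$, with $\P(\zeta_0>k)$ equal to $e^{-k^a}$ and to $(1+k)^{-a-1}$, respectively. Put $Y_t=\max\{\zeta_s:s\le t<s+\zeta_s\}$, which is finite by the Borel--Cantelli lemma. Let $F_n$ be the event that $s+\zeta_s>n$ for some $s\le0$. By independence, $\P(F_n)$ is comparable to $\sum_{k\ge n}\P(\zeta_0>k)$.

Outside $F_n$, the sequence $(Y_t)_{t\ge n}$ agrees with a function of $(\zeta_s)_{s>0}$. Hence $\mix_Y(n)\le\P(F_n)$. On $F_n$ we have $Y_t>n$ for $0\le t<n$, so the expectation in \eqref{eq:two} is at least $\P(F_n)/e$.
\end{proof}

\begin{remark}
For the process of Lemma \ref{lem:runs}, the variables $\ind_{\{Y_t=1\}}$ have mean at least $1/4$, by \eqref{eq:pos}. Yet $n$ consecutive ones all vanish with probability at least $e^{-Cn/\log n}$. So the factor $\log n\log\log n$ in the Bernstein inequality of \cite{MPR} for bounded, exponentially mixing sequences cannot be replaced by $o(\log n)$.
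\end{remark}

\section{Appendix}

We record the two covariance inequalities used above.

\begin{lemma}\label{lem:cov}
Let $U$ and $U'$ be measurable with respect to $\sigma(Y_t,t\le0)$ and $\sigma(Y_t,t\ge n)$, respectively.
\begin{enumerate}
\item[(a)] If $0\le U,U'\le1$, then $|\cov(U,U')|\le\mix_Y(n)$.
\item[(b)] If $U,U'\in L^4$, then $|\cov(U,U')|\le C\,\mix_Y(n)^{1/2}\,\E^{1/4}[U^4]\,\E^{1/4}[U'^4]$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}

Part (a) follows by writing $U=\int_0^1\ind_{\{U>u\}}\,\dint u$, and likewise for $U'$. Part (b) is Davydov's inequality \cite{D}.

\end{document}
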